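\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemp}{Lemma}[section]

\title{Recovering a cyclic Higgs bundle from its holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A cyclic Higgs bundle in the Hitchin component of ${\rm PSL}(n,\mathbb{R})$ is given by a marked Riemann surface and a holomorphic differential of degree $n$. We prove that the holonomy determines both when $n \le 6$, the new cases being ${\rm SL}(5,\mathbb{R})$ and ${\rm Sp}(6,\mathbb{R})$. We prove the same for every $n$ over orbifolds with a cone point of order greater than $n/2$. Both results follow from a sharp inequality, valid for all $n$, for the minors of the matrix relating two Toda frames.
\end{abstract}


\section{Introduction}
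The Higgs bundle parametrization of the Hitchin component \cite{hit} depends on a choice of complex structure on the surface, and in general the representation retains no memory of this choice. Cyclic Higgs bundles, those for which only the highest differential $q$ is non-zero, behave differently. Baraglia \cite{bar} observed that they have a finite order symmetry which, by uniqueness, the harmonic metric must share. The metric is therefore diagonal and the Higgs bundle equations become the affine Toda equations. Using this structure Labourie \cite{lab2} proved that the map $\Psi$ which sends a pair $(X,q)$ to its holonomy is an immersion, where the Riemann surface $X$ is allowed to vary over Teichm\"uller space. This leaves open whether $\Psi$ is injective.\\

For groups of rank two the source and target of $\Psi$ have the same dimension and $\Psi$ is a diffeomorphism \cite{lof}, \cite{lab3}, \cite{lab2}. Equivalently, each Hitchin representation has a unique equivariant minimal surface. In higher rank the image of $\Psi$ has positive codimension, and Sagman and Smillie \cite{ss} showed that minimal surfaces need not be unique. Labourie's immersion theorem has been reproved and extended to many other families by Nie \cite{nie}, Rungi and Tamburelli \cite{rt}, Collier, Toulisse and Wentworth \cite{ctw}, and Li and Zhang \cite{lz}. These results are infinitesimal. To our knowledge, injectivity of $\Psi$ for a Hitchin component has been established only when the cyclic Higgs bundles reduce to a group of rank at most two.\\

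In this paper we compare two cyclic Higgs bundles for ${\rm SL}(n,\mathbb{R})$ with the same holonomy directly. For every $n \ge 3$ we show that certain minors of the matrix relating their frames have modulus at least $1$, and that equality at a single point forces the two Higgs bundles and their Riemann surfaces to coincide. We deduce that $\Psi$ is injective for $n \le 6$ in every genus (Theorem \ref{thm1}). The cases $n=5,6$ correspond to ${\rm SL}(5,\mathbb{R})$ and ${\rm Sp}(6,\mathbb{R})$, of ranks four and three. For arbitrary $n$ we deduce injectivity over every closed oriented hyperbolic orbifold with a cone point of order greater than $n/2$, or of even order if $n$ is even (Theorem \ref{thm2}). We do not settle the case of closed surfaces with $n \ge 7$. There we show only that the two minimal surfaces are either equal or disjoint.\\

The symmetry argument of \cite{bar} enters twice. It gives the Toda form of the flat connection, from which we obtain a closed system of differential inequalities for the minors on the product of the two surfaces. At a cone point the same argument gives the point of equality. Applying the maximum principle to a function of a point on each of two surfaces is the method of Bonsante and Schlenker \cite{bs} and of Collier, Tholozan and Toulisse \cite{ctt} for maximal surfaces, where a single function suffices. The relation between minors and Toda equations is classical \cite{ls}, and our way of showing that the minors do not vanish goes back to Lewy \cite{lewy}.\\

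Section \ref{prelim} fixes notation and collects the results we quote. In Section \ref{trans} we define the minors and prove that they are proper and nowhere zero. Section \ref{toda} contains the inequality and its equality case, and Section \ref{inj} the two injectivity theorems. We end in Section \ref{rem} with the interpretation in terms of minimal surfaces.


\section{Preliminaries}\label{prelim}
Throughout $\Sigma$ is a closed oriented surface with Euler characteristic $\chi < 0$ and fundamental group $\pi$. We fix $n \ge 3$ and set
\begin{equation*}
N = \tfrac{1}{2}(n-1), \qquad I = \{-N, -N+1, \dots , N\}.
\end{equation*}
Indices of frames and matrices lie in $I$ and are read modulo $n$. The letter $k$ denotes a non-negative element of $I$, and $k_0 \in \{0,\frac12\}$ is the smallest such element. We put $I_k = \{-k, \dots , k\}$ and $I_{k_0-1} = \emptyset$.


\subsection{Cyclic Higgs bundles and Toda frames}
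Let $X$ be a marked complex structure on $\Sigma$ with canonical bundle $K$ and let $q \in H^0(X,K^n)$. If $n$ is even choose a square root of $K$. The cyclic Higgs bundle associated to $(X,q)$ is
\begin{equation*}
E = \bigoplus_{j \in I} L_j, \qquad L_j = K^{-j},
\end{equation*}
where the Higgs field $\Phi$ maps $L_j$ to $L_{j+1} \otimes K$ by $1$ if $j \ne N$ and by $q$ if $j = N$. The gauge transformation acting on $L_j$ by $e^{2\pi {\rm i} j/n}$ multiplies $\Phi$ by a root of unity, so it preserves the harmonic metric. The $L_j$ are therefore orthogonal, and moreover the metrics on $L_j$ and $L_{-j}$ are dual \cite{bar}. If $\nabla$ is the Chern connection then $\nabla + \Phi + \Phi^*$ is flat and preserves the real structure exchanging $L_j$ and $L_{-j}$.

Let $V \cong \mathbb{R}^n$ be the space of real parallel sections on the universal cover $\tilde{X}$ and $\rho : \pi \to {\rm SL}(V)$ the holonomy. In a local coordinate $z$ let $e_j$ be the unit vector in the direction of $dz^{-j}$ and let $\varepsilon_j$ be the dual frame. We view $e_j(x)$ as an element of $V_{\mathbb{C}}$ and $\varepsilon_j(x)$ as an element of $V_{\mathbb{C}}^*$, so that $\overline{e}_j = e_{-j}$. Invariantly these are sections of $L_j^* \otimes V_{\mathbb{C}}$ and $L_j \otimes V_{\mathbb{C}}^*$, and we differentiate them using the Chern connections of the $L_j$. We then have
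\begin{equation}\label{frame}
\begin{aligned}
\nabla_z e_j &= \gamma_j e_{j+1}, & \nabla_{\bar z} e_j &= \overline{\gamma}_{j-1} e_{j-1}, \\
\nabla_z \varepsilon_j &= -\gamma_{j-1} \varepsilon_{j-1}, \qquad & \nabla_{\bar z} \varepsilon_j &= -\overline{\gamma}_j \varepsilon_{j+1}.
\end{aligned}
\end{equation}
The $\gamma_j$ are the components of $\Phi$. They satisfy $\nabla_{\bar z}\gamma_j = 0$ and $\gamma_{-j-1} = \gamma_j$, and $\gamma_j > 0$ for $j \ne N$. We call $(e_j)$ the {\em Toda frame}. The equations (\ref{frame}) are unchanged if we exchange $e_j$ with $\varepsilon_{-j}$ and replace each $\gamma_j$ by $-\gamma_j$. We refer to this symmetry as {\em duality}.

Since $I_k = -I_k$, there are real subspaces $W_k(x), U_k(x) \subset V$ whose complexifications are spanned by the $e_j(x)$ with $j \in I_k$ and with $j \notin I_k$ respectively. Thus $\dim W_k = 2k+1$ and $U_k$ is the common kernel of the $\varepsilon_j$ with $j \in I_k$.


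\subsection{The Hitchin component}
Let $\mathcal{H}$ be the space of Hitchin representations $\pi \to {\rm PSL}(n,\mathbb{R})$ up to conjugation by ${\rm PGL}(n,\mathbb{R})$. Let $\mathcal{C}$ be the vector bundle over Teichm\"uller space whose points are the pairs $(X,q)$. The Toda frame and the holonomy depend continuously on $(X,q)$ and we obtain the map $\Psi : \mathcal{C} \to \mathcal{H}$. By \cite{hit}, the space $\mathcal{H}$ is a cell, its points are absolutely irreducible representations, and $\Psi$ is injective on each fibre of $\mathcal{C}$.

Hitchin representations are Anosov with respect to a Borel subgroup \cite{lab1}. We use the following consequences, for which see also \cite{gw}, \cite{klp}.
\begin{itemize}
\item[(A1)] There is an equivariant map $\xi = (\xi^1 \subset \dots \subset \xi^n = V)$ from the boundary $\partial \pi$ to the full flags of $V$, and $\xi(\eta)$ is jointly continuous in $\eta \in \partial\pi$ and $\rho$.
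\item[(A2)] For $g \ne 1$ the eigenvalues of $\rho(g)$ are real with distinct moduli. Its attracting and repelling flags are the values of $\xi$ at the attracting and repelling points $g^{+}, g^-$ of $g$.
\item[(A3)] Let $0<d<n$ and suppose that $g_l \to \eta$ and $g_l^{-1} \to \eta'$ with $\eta,\eta' \in \partial\pi$. Then $\| \Lambda^d \rho(g_l) \| \to \infty$. Along a subsequence $\Lambda^d \rho(g_l)/\| \Lambda^d \rho(g_l) \|$ converges to a map of rank one, with image $\Lambda^d \xi^d(\eta)$ and kernel $\{ \omega \, | \, \omega \wedge \Lambda^{n-d}\xi^{n-d}(\eta') = 0 \}$.
\end{itemize}


\subsection{Zeros of functions and sections}
Let $f$ be a smooth function on a plane domain which vanishes on no open set. We need two standard facts, in which all coefficients are smooth.
\begin{itemize}
\item[(Z1)] If $f_{\bar z} = af + b\overline{f}$ then the zeros of $f$ are isolated and have positive index. This is the similarity principle \cite{vek}. If instead $f_z = af + b\overline{f}$ they are isolated and have negative index.
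\item[(Z2)] If $f$ is real and $f_{z\bar z} = cf$ with $c>0$, then $f$ takes both signs near each of its zeros. This is the strong maximum principle.
\end{itemize}
In particular, if such an $f$ is a locally uniform limit of continuous functions without zeros (real valued ones in the second case), then $f$ has no zeros.\\

Given two marked complex structures $X,Y$ on $\Sigma$ we form the complex surface
\begin{equation*}
Z = (\tilde{X} \times \tilde{Y})/\pi.
\end{equation*}
This is a bundle of discs over $Y$. The graph of a diffeomorphism compatible with the markings is a section $\Delta$, and $Z$ is diffeomorphic to the normal bundle of $\Delta$, which has Euler number $\chi$. By the degree of a complex line bundle on $Z$ we mean its degree on $\Delta$.

\begin{lemp}\label{euler}
Let $\sigma$ be a section with compact zero set of a line bundle $L$ on $Z$ of degree $\ell$. Then the winding number of $\sigma$ around a large circle in a fibre is $\ell/\chi$. If $\ell \ne 0$, then every section $\sigma'$ of a line bundle $L'$ of degree $\ell' \ne 0$ has a zero in common with $\sigma$.
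\begin{proof}
The group $H^2_c(Z)$ is generated by the Thom class $\Theta$, which takes the value $1$ on a fibre and $\chi$ on $\Delta$. The Euler class of $L$ relative to $\sigma$ equals $c\Theta$, where $c$ is the winding number. Evaluating on $\Delta$ gives $c\chi = \ell$. This class can be represented in an arbitrarily small neighbourhood of $\sigma^{-1}(0)$. If $\sigma'$ had no zero on $\sigma^{-1}(0)$ then $L'$ would be trivial on such a neighbourhood, and so $c_1(L') \cup c\Theta = 0$. But this class integrates to $c\ell' \ne 0$.
\end{proof}
\end{lemp}


\section{Transversality}\label{trans}


\subsection{The Toda frame and the limit curve}
Fix $(X,q)$ and $k$. Let $F \subset V$ be a subspace which is complementary to $U_{k-1}(x)$ for every $x \in \tilde{X}$, so that $F=0$ when $k = k_0$. For $v \in V \setminus F$ let $v(x)$ be the unique vector of $v+F$ lying in $U_{k-1}(x)$ and set
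\begin{equation}\label{fv}
f_v(x) = \varepsilon_k(x)\big(v(x)\big).
\end{equation}
As $v(x)$ is real, $f_v(x) = 0$ if and only if $v(x) \in U_k(x)$.

\begin{lemp}\label{vekua}
The function $f_v$ vanishes on no open set. If $k=0$ then $(f_v)_{z\bar z} = \gamma_0^2 f_v$. If $k>0$ then $\nabla_z f_v = b\overline{f_v}$ for a smooth $b$.
\begin{proof}
For $k = k_0$ we have $v(x) = v$ and the equations follow directly from (\ref{frame}). Let $k \ge 1$. Differentiating $\varepsilon_j(v(x)) = 0$ for $j \in I_{k-1}$ gives
\begin{equation*}
\varepsilon_j(\partial_z v(x)) = \gamma_{j-1}\varepsilon_{j-1}(v(x)).
\end{equation*}
The right hand side is $\gamma_{-k}\overline{f_v}$ for $j = 1-k$ and is zero otherwise. Now $\partial_z v(x)$ lies in $F_{\mathbb{C}}$, on which these $\varepsilon_j$ are coordinates. Hence $\partial_z v(x)$ is $\overline{f_v}$ times a smooth vector, and $\nabla_z f_v = \varepsilon_k(\partial_z v(x))$ has the stated form.

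If $f_v$ vanishes on a disc then in all cases $v(x)$ is constant there. Applying $\nabla_{\bar z}$ repeatedly shows that it is annihilated by $\varepsilon_k, \dots , \varepsilon_N$, hence also by their conjugates. So $v(x) = 0$, contrary to $v \notin F$.
\end{proof}
\end{lemp}

\begin{prop}\label{limit}
For all $x \in \tilde{X}$, $\eta \in \partial\pi$ and all $k$ we have
\begin{equation*}
U_k(x) \cap \xi^{2k+1}(\eta) = 0, \qquad W_k(x) \cap \xi^{n-2k-1}(\eta) = 0, \qquad \varepsilon_{\pm N}(x)|_{\xi^1(\eta)} \ne 0.
\end{equation*}
\begin{proof}
Let $J$ be the set of $\kappa \in [0,1]$ for which the proposition holds for $(X,\kappa q)$. It is open, by (A1) and compactness of $(\tilde{X} \times \partial\pi)/\pi$.

For $\kappa = 0$ the representation is the $(n-1)$-th symmetric power of the uniformizing one, and the $e_j(x)$ are weight vectors for the rotations about $x$. So $V$ can be identified with the real trigonometric polynomials $\sum_{j \in I} c_j e^{{\rm i}j\theta}$ in such a way that $e_j(x)$ is a multiple of $e^{{\rm i}j\theta}$. Then $\xi^d(\eta)$ consists of the polynomials vanishing to order at least $n-d$ at a point determined by $\eta$. By the Vandermonde determinant, a non-zero combination of $p$ distinct exponentials vanishes to order less than $p$. This gives all three statements, so $0 \in J$.

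Now let $\kappa$ be a limit of points $\kappa_l \in J$. We prove the first statement at $\kappa$ by induction on $k$. Take $F = \xi^{2k-1}(\eta)$, or $F=0$ if $k=k_0$, and let $v \in \xi^{2k+1}(\eta) \setminus F$. By (A1), $f_v$ is a locally uniform limit of the corresponding functions for $\kappa_l$, and these have no zeros. By Lemma \ref{vekua}, (Z1) and (Z2), $f_v$ has no zeros, which is the first statement. The second follows by duality, using the annihilators of the $\xi^d(\eta)$.

For the third let $f = \varepsilon_N(v)$, where $v$ spans $\xi^1(\eta)$. Then $\overline{f} = \varepsilon_{-N}(v)$ and $\nabla_{\bar z} f = -\overline{\gamma}_N \overline{f}$. If $f$ vanished on an open set then applying $\nabla_z$ repeatedly would give $v=0$. So (Z1) applies as before. Thus $J$ is closed and $J = [0,1]$.
\end{proof}
\end{prop}


\subsection{Two Toda frames with the same holonomy}
From now on we suppose that $\Psi(X,q) = \Psi(Y,r)$. Objects belonging to $(Y,r)$ carry a prime, and $w$ is a local coordinate on $Y$. If $n$ is even we choose the square root of $K_Y$ so that the two holonomies are conjugate as linear representations. We may then identify $V'$ with $V$ equivariantly and define
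\begin{equation*}
M_{ij}(x,y) = \varepsilon_i(x)\big(e'_j(y)\big), \qquad \tau_k = \det (M_{ij})_{i,j \in I_k}.
\end{equation*}
The entry $M_{ij}$ is a section over $Z$ of $L_i \otimes (L'_j)^*$, which has degree $(i-j)\chi$. Since $\overline{M_{ij}} = M_{-i,-j}$ and the indices in $I_k$ sum to zero, $\tau_k$ is a real function on $Z$. The function $\tau_N$ is constant, and we scale the identification so that $|\tau_N| = 1$.

Let $k>0$ and consider a point where $\tau_{k-1} \ne 0$, with $\tau_{-1/2} = 1$. Form the Schur complement in $M$ of the block $I_{k-1} \times I_{k-1}$, and let $s_k$ and $t_k$ be its entries in positions $(k,k)$ and $(k,-k)$. Then
\begin{equation}\label{delta}
\delta_k := \tau_k/\tau_{k-1} = |s_k|^2 - |t_k|^2.
\end{equation}
Taking $F = W'_{k-1}(y)$ and $v = \zeta e'_k(y) + \overline{\zeta} e'_{-k}(y)$ in (\ref{fv}) we have
\begin{equation}\label{st}
f_v(x) = s_k(x,y)\zeta + t_k(x,y)\overline{\zeta}.
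\end{equation}

\begin{lemp}\label{infinity}
For $k<N$ the function $|\tau_k|$ tends to infinity as one leaves the compact subsets of $Z$. For $k>0$ we have $\delta_k > 0$ outside a compact set.
\begin{proof}
Let $d = 2k+1$. After passing to a subsequence, a divergent sequence in $Z$ is represented by $(x_l, g_l y_l)$ with $x_l \to x$, $y_l \to y$ and $g_l$ as in (A3). Here $\tau_k$ is the pairing of $\bigwedge_{i \in I_k} \varepsilon_i(x_l)$ with $\Lambda^d\rho(g_l) \bigwedge_{j \in I_k} e'_j(y_l)$. Divided by $\|\Lambda^d\rho(g_l)\|$ it has a non-zero limit, because $W'_k(y) \cap \xi^{n-d}(\eta') = 0$ and $U_k(x) \cap \xi^d(\eta) = 0$ by Proposition \ref{limit}. This proves the first claim.

The complement of a large disc bundle in $Z$ is connected, so $\delta_k$ has a constant sign there. To find it fix $g \ne 1$ in $\pi$. Let $v_1, \dots , v_n$ be an eigenbasis of $\rho(g)$, with eigenvalues $\lambda_a$ of decreasing modulus and dual basis $v^1, \dots , v^n$. By (A2) and Proposition \ref{limit}, as $l \to \infty$ we have
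\begin{equation}\label{asym}
\tau_k(x,g^{2l}y) \sim (\lambda_1 \cdots \lambda_d)^{2l} \det\big( \varepsilon_i(x)(v_a) \big) \det \big( v^a(e'_j(y)) \big),
\end{equation}
where $i,j \in I_k$ and $1 \le a \le d$. Let $P$ be the plane spanned by $v_{d-1}$ and $v_d$. With $F = \xi^{d-2}(g^+)$, the map $v \mapsto f_v(x)$ is an isomorphism $P \to \mathbb{C}$. It defines an orientation $o(X,q)$ of $P$, independent of $x$. The dual construction orients the span of $v^{d-1},v^d$, and so gives a second orientation $o^*(X,q)$ of $P$. Dividing (\ref{asym}) by the same formula for $k-1$, we see that the sign of $\delta_k$ at infinity depends only on whether $o(X,q)$ and $o^*(Y,r)$ agree.

Scalars preserve the orientation of a plane, so the orientations of $P$ form a double cover of $\mathcal{H}$. This cover is trivial because $\mathcal{H}$ is a cell. Both $o$ and $o^*$ are continuous lifts of $\Psi$ to it and $\mathcal{C}$ is connected, so each stays in one sheet. The sign in question is therefore the same for all pairs with equal holonomy.

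We compute it for $(X,q) = (Y,r) = (X,0)$. In $\nabla$-parallel frames along the hyperbolic geodesic from $x$ to $y$, the form $\Phi + \Phi^*$ is a constant Hermitian matrix. So in these frames $M$ is Hermitian positive definite and its principal minors are positive.
\end{proof}
\end{lemp}

\begin{prop}\label{nonzero}
The functions $\tau_k$ have no zeros, and $\delta_k > 0$ everywhere for $k>0$.
\begin{proof}
We use induction on $k$ and fix $y$. For $k=0$ we have $\tau_0(\cdot,y) = f_v$ with $v = e'_0(y)$. This has a constant sign outside a compact set, say positive. By Lemma \ref{vekua} it has no negative minimum, so it is non-negative, and by (Z2) it has no zero.

Let $k>0$ and assume that $\tau_{k-1}$ has no zeros. Then $s_k$ is defined on all of $Z$ and is a section of a line bundle of degree $0$. By Lemma \ref{infinity} we have $|s_k| > |t_k|$ outside a compact set. So for $\zeta \ne 0$ the function (\ref{st}) has the same winding number as $s_k$ around a large circle in $\tilde{X}$, and this is $0$ by Lemma \ref{euler}. Every zero of $f_v$ has negative index by Lemma \ref{vekua} and (Z1), so there are none. Thus $\zeta \mapsto s_k\zeta + t_k\overline{\zeta}$ is everywhere invertible. Its determinant $\delta_k$ is then everywhere positive.
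\end{proof}
\end{prop}


\section{A Toda system on the product}\label{toda}


\subsection{The differential inequality}
By Proposition \ref{nonzero} the functions $u_k = \log|\tau_k|$ are smooth on $Z$, and $u_N = 0$. We define $u_{-1/2} = 0$ if $n$ is even and $u_{-1} = -u_0$ if $n$ is odd. For $k<N$ put
\begin{equation*}
\sigma_k = u_{k+1} - 2u_k + u_{k-1}.
\end{equation*}
Let $A$ be the block $I_k \times I_k$ of $M$ and $R$ the block $I_k \times I$. Set $B = B^k = A^{-1}R$, so that the columns of $B$ indexed by $I_k$ form the identity matrix.

\begin{lemp}\label{deriv}
For $k<N$ we have $(u_k)_{z\bar z} \le \gamma_k^2$ and
\begin{align}
(u_k)_w &= \gamma'_k B_{k,k+1}, \label{d1} \\
(u_k)_{w\bar w} &= (\gamma'_k)^2 \big(1 - |B_{-k,k+1}|^2\big), \label{d2} \\
(u_k)_{w\bar z} &= -\gamma_k\gamma'_k (A^{-1})_{kk} \, s_{k+1}, \label{d3} \\
(u_k)_{wz} &= -\gamma_k\gamma'_k (A^{-1})_{k,-k} \, \overline{t}_{k+1}, \label{d4} \\
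\nabla_w B_{k,k+1} &= \gamma'_{k+1}B_{k,k+2} - \gamma'_{k-1}B_{k-1,k+1} - \gamma'_k (B_{k,k+1})^2. \label{d5}
\end{align}
The middle term in (\ref{d5}) is absent when $k=0$.
\begin{proof}
We have $du_k = {\rm tr}(A^{-1}\nabla A)$ and $\nabla B = A^{-1}\big(\nabla R - (\nabla A)B\big)$. By (\ref{frame}), derivatives in $y$ shift the columns of $M$:
\begin{equation*}
(A^{-1}\nabla_w R)_{ij} = \gamma'_j B_{i,j+1}, \qquad (A^{-1}\nabla_{\bar w} R)_{ij} = \overline{\gamma}'_{j-1} B_{i,j-1}.
\end{equation*}
The first formula gives (\ref{d1}) and (\ref{d5}). The second gives
\begin{equation*}
\nabla_{\bar w}B_{k,k+1} = \gamma'_k - \sum_{j \in I_k} \overline{\gamma}'_{j-1}B_{k,j-1}B_{j,k+1} = \gamma'_k\big(1 - B_{k,-k-1}B_{-k,k+1}\big).
\end{equation*}
Since $B_{k,-k-1} = \overline{B_{-k,k+1}}$ and $\nabla_{\bar w}\gamma'_k = 0$, we obtain (\ref{d2}). By duality the same calculation applies to the transpose of $M$ in the variable $z$, and it gives $(u_k)_{z\bar z} \le \gamma_k^2$.

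Derivatives in $x$ shift the rows of $M$. Let $S_{ij} = M_{ij} - \sum_{l \in I_k} M_{il}B_{lj}$. This vanishes for $i \in I_k$, and for $i,j \notin I_k$ it is the Schur complement of $A$. The $(i,j)$ entry of $\nabla_{\bar z}R - (\nabla_{\bar z}A)B$ is $-\overline{\gamma}_i S_{i+1,j}$, which is zero unless $i = k$. In the same way only the row $i = -k$ contributes to the derivative in $z$. Hence
\begin{equation*}
\nabla_{\bar z}B_{ij} = -\gamma_k (A^{-1})_{ik}S_{k+1,j}, \qquad \nabla_z B_{ij} = -\gamma_k (A^{-1})_{i,-k}S_{-k-1,j}.
\end{equation*}
Differentiating (\ref{d1}) now gives (\ref{d3}) and (\ref{d4}).
\end{proof}
\end{lemp}

Each of (\ref{d1})--(\ref{d4}) involves only one component of each Higgs field. We can therefore eliminate the unknown ratio $\gamma_k/\gamma'_k$ by a choice of direction in $Z$.

\begin{lemp}\label{key}
Let $k<N$. At any point $(z_0,w_0)$ there is $p \in \mathbb{C}$ such that the function $\psi(z) = u_k(z, w_0 + p(z-z_0))$ satisfies
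\begin{equation}\label{ineq}
\psi_{z\bar z}(z_0) \le 2\gamma_k^2\big(1 - e^{\sigma_k/2}\big).
\end{equation}
The inequality is strict unless $B_{-k,k+1} = 0$ and $t_{k+1} = 0$ at this point.
\begin{proof}
For $k>0$ the block of $A^{-1}$ indexed by $\{\pm k\}$ is the inverse of the $2 \times 2$ Schur complement with entries $s_k, t_k, \overline{t}_k, \overline{s}_k$. So $(A^{-1})_{kk} = \overline{s}_k/\delta_k$ and
\begin{equation*}
|(A^{-1})_{kk}|^2 \ge \delta_k^{-1} = e^{u_{k-1}-u_k}.
\end{equation*}
For $k=0$ we have $|(A^{-1})_{00}|^2 = \tau_0^{-2} = e^{u_{-1}-u_0}$. Also $|s_{k+1}|^2 = e^{u_{k+1}-u_k} + |t_{k+1}|^2$. In both places we have used the positivity in Proposition \ref{nonzero}. By (\ref{d3}),
\begin{equation*}
|(u_k)_{w\bar z}| \ge \gamma_k\gamma'_k e^{\sigma_k/2},
\end{equation*}
with strict inequality if $t_{k+1} \ne 0$. Choose $p$ with $|p| = \gamma_k/\gamma'_k$ such that $p\,(u_k)_{w\bar z}$ is real and negative. Since
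\begin{equation*}
\psi_{z\bar z} = (u_k)_{z\bar z} + |p|^2(u_k)_{w\bar w} + 2\,{\rm Re}\big(p\,(u_k)_{w\bar z}\big),
\end{equation*}
the result follows from Lemma \ref{deriv}.
\end{proof}
\end{lemp}

\begin{prop}\label{compare}
We have $|\tau_k| \ge 1$ everywhere on $Z$, for every $k$.
\begin{proof}
By Lemma \ref{infinity} each $u_k$ with $k<N$ attains a minimum $\mu_k$. Put $\mu_N = 0$, and put $\mu_{-1/2} = 0$ or $\mu_{-1} = -\mu_0$ according to the parity of $n$. At a minimum point of $u_k$ the left hand side of (\ref{ineq}) is non-negative, so $\sigma_k \le 0$ there. It follows that
\begin{equation*}
\mu_{k+1} + \mu_{k-1} \le 2\mu_k.
\end{equation*}
The piecewise linear interpolation of $k \mapsto \mu_k$ is thus concave. It vanishes at $-\frac12$ and at $N$, so it is non-negative in between.
\end{proof}
\end{prop}


\subsection{The case of equality}

\begin{prop}\label{equality}
If $|\tau_k| = 1$ at some point of $Z$ for some $k<N$, then $(X,q) = (Y,r)$.
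\begin{proof}
A zero of $u_k$ is a minimum point, so $\sigma_k \le 0$ there and hence $u_{k \pm 1} = 0$ by Proposition \ref{compare}. Thus the $u_k$ with $k<N$ all have the same zero set $\Lambda$, which is non-empty and compact. On $\Lambda$ their first derivatives vanish and (\ref{ineq}) is an equality. So on $\Lambda$ we have
\begin{equation}\label{vanish}
B^k_{k,k+1} = B^k_{-k,k+1} = 0, \qquad t_{k+1} = 0 \qquad (k<N).
\end{equation}
Let $u = \sum_{k_0 \le k<N} u_k$. By (\ref{d2}) and (\ref{d4}), $u_{w\bar w} > 0$ and $u_{wz} = 0$ on $\Lambda$.

We claim that also $u_{ww} = 0$ on $\Lambda$. Put $b_k = \gamma'_k\gamma'_{k+1}B^k_{k,k+2}$ and $b_{k_0-1} = 0$. By definition
\begin{equation*}
M_{i,k+1} = \sum_{j \in I_k} M_{ij}B^k_{j,k+1} \qquad (i \in I_k),
\end{equation*}
and by (\ref{vanish}) the terms $j = \pm k$ vanish. For $k \ge 1$, restricting to $i \in I_{k-1}$ shows that $B^k_{k-1,k+1} = B^{k-1}_{k-1,k+1}$. For $k = \frac12$ the entry $B^k_{k-1,k+1}$ is zero by (\ref{vanish}). So (\ref{d1}) and (\ref{d5}) give $(u_k)_{ww} = b_k - b_{k-1}$ for all $k<N$, and therefore $u_{ww} = b_{N-1}$. For $k = N-1$ the index $k+2$ equals $-k-1$ modulo $n$, and $B^k_{k,-k-1} = \overline{B^k_{-k,k+1}} = 0$. This proves the claim.

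The Hessian of $u$ in the variable $y$ is thus positive definite on $\Lambda$. Near a point $(z_0,w_0) \in \Lambda$ the equation $u_w = 0$ therefore defines a smooth graph $w = \phi(z)$, which contains $\Lambda$. Differentiating this equation in $z$ at a point of $\Lambda$ gives $u_{w\bar w}\,\overline{\phi_{\bar z}} = 0$. So $\phi_{\bar z} = 0$ at such points.

Next we show that $\Lambda$ contains the graph near $z_0$. Fix $k<N$ and a small closed disc $D$ centred at $w_0$, and let $\nu(z) = \min_{w \in D} u_k(z,w)$. Then $\nu$ is continuous, $\nu \ge 0$ and $\nu(z_0) = 0$. Since $u_k(z_0,\cdot) > 0$ on $\partial D$, the minimum is attained in the interior of $D$ for $z$ near $z_0$. At each such $z$, Lemma \ref{key} provides a smooth function $\psi$ touching $\nu$ from above. As $\sigma_k \ge -3u_k$, at the point of contact it satisfies
\begin{equation*}
\psi_{z\bar z} \le -\gamma_k^2\sigma_k \le 3\gamma_k^2\,\nu.
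\end{equation*}
The strong maximum principle applies to inequalities holding in this barrier sense (see \cite{cal}), and it gives $\nu = 0$ near $z_0$.

We conclude that $\Lambda$ is a compact complex curve and that $\Lambda \to X$ is a finite covering. The preimage of $\Lambda$ in $\tilde{X} \times \tilde{Y}$ is then a finite union of graphs of holomorphic maps $\tilde{X} \to \tilde{Y}$, permuted by $\pi$. Any one of these maps $\phi$ is equivariant for a subgroup $\pi'$ of finite index. The induced holomorphic map $\tilde{X}/\pi' \to \tilde{Y}/\pi'$ is an isomorphism on fundamental groups, so it has degree one and $\phi$ is biholomorphic. Every element of $\pi$ has a power in $\pi'$ and hyperbolic translations have unique roots, so $\phi$ is $\pi$-equivariant. Thus $X = Y$ in Teichm\"uller space. Since $\Psi$ is injective on fibres, $q = r$.
\end{proof}
\end{prop}


\section{Injectivity of the holonomy}\label{inj}
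It remains to find a point of equality. For this it is enough that certain entries in one column of $M$ vanish together.

\begin{lemp}\label{criterion}
Suppose that one of the following holds at some point of $Z$:
\begin{itemize}
\item[(i)] $n$ is odd and $M_{j,0} = 0$ for all $j>0$;
\item[(ii)] $n$ is even and $M_{j,1/2} = 0$ for all $j \ne -\frac12$ such that $j - \frac12$ is odd.
\end{itemize}
Then $(X,q) = (Y,r)$.
\begin{proof}
In case (i) we have $e'_0(y) = \tau_0 e_0(x)$, and hence $\varepsilon'_0(y)(e_0(x)) = \tau_0^{-1}$. Proposition \ref{compare} gives $|\tau_0| \ge 1$, and with the roles of $X$ and $Y$ exchanged it gives $|\tau_0^{-1}| \ge 1$. So Proposition \ref{equality} applies.

In case (ii) consider the Hermitian form on $V_{\mathbb{C}}$ given by
\begin{equation*}
H(v) = \sum_{j \in I} (-1)^{j-1/2}|\varepsilon_j(x)(v)|^2.
\end{equation*}
Because $n$ is even, (\ref{frame}) shows that $H$ does not depend on $x$, so it is $\pi$-invariant. The same holds for the form $H'$ defined by $(Y,r)$. These forms are proportional by irreducibility, and $H = \pm H'$ because $|\det M| = 1$. At the given point the only negative term in $H(e'_{1/2})$ is the one with $j = -\frac12$. Hence
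\begin{equation*}
0 < \tau_{1/2} = |M_{1/2,1/2}|^2 - |M_{-1/2,1/2}|^2 \le H(e'_{1/2}) \le 1.
\end{equation*}
By Proposition \ref{compare} we have $\tau_{1/2} = 1$, and again Proposition \ref{equality} applies.
\end{proof}
\end{lemp}


\subsection{Closed surfaces}
We first observe that the sections $M_{\pm N,k_0}$ have compact zero sets. Indeed, along a divergent sequence $(x_l,g_ly_l)$ as in Lemma \ref{infinity}, (A3) gives
\begin{equation*}
\frac{|M_{\pm N,k_0}(x_l,g_ly_l)|}{\|\rho(g_l)\|} \to \big|\varepsilon_{\pm N}(x)\big(Te'_{k_0}(y)\big)\big|,
\end{equation*}
where $T$ is a real map with image $\xi^1(\eta)$ and kernel $\xi^{n-1}(\eta')$. By Proposition \ref{limit} the space $W'_{k_0}(y)$ is complementary to a subspace of $\xi^{n-1}(\eta')$, so $Te'_{k_0}(y) \ne 0$. By the last statement of the same proposition the limit is non-zero.

For $n = 3,4$ the hypothesis of Lemma \ref{criterion} is that $M_{N,k_0}$ has a zero. This holds because its winding number is non-zero by Lemma \ref{euler}.

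For $n=5$ we need a common zero of $M_{2,0}$ and $M_{1,0}$, which are sections of bundles of degrees $2\chi$ and $\chi$. For $n=6$ we need a common zero of $M_{-5/2,1/2}$ and $M_{3/2,1/2}$, where the degrees are $-3\chi$ and $\chi$. In each case the first section has compact zero set, so Lemma \ref{euler} provides the common zero. We have proved:

\begin{thm}\label{thm1}
Let $\Sigma$ be a closed oriented surface of genus at least $2$ and let $3 \le n \le 6$. If the cyclic Higgs bundles of $(X,q)$ and $(Y,r)$ have holonomies which are conjugate in ${\rm PGL}(n,\mathbb{R})$, then $X = Y$ in Teichm\"uller space and $q = r$. That is, Labourie's immersion $\Psi : \mathcal{C} \to \mathcal{H}$ is injective.
\end{thm}

For $n=3,4$ this was known \cite{lof}, \cite{lab3}, \cite{lab2}. For $n=6$ the bundles in question are precisely the cyclic Higgs bundles in the Hitchin component of ${\rm PSp}(6,\mathbb{R})$, so the theorem holds for that group as well.


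\subsection{Orbifolds}
Let $\Gamma$ be the fundamental group of a closed oriented hyperbolic $2$-orbifold. By a cyclic Higgs bundle on the orbifold we mean a marked complex structure $X$ together with a $\Gamma$-invariant holomorphic differential $q$ of degree $n$ on $\tilde{X}$. The harmonic metric is $\Gamma$-invariant by uniqueness, and the holonomy is a Hitchin representation $\Gamma \to {\rm PSL}(n,\mathbb{R})$ \cite{als}.

Suppose that $(X,q)$ and $(Y,r)$ have conjugate holonomies. Choose a torsion-free normal subgroup $\pi \subset \Gamma$ of finite index and define $M$ as before. A cone point of order $m$ gives an element $g \in \Gamma$ which rotates $\tilde{X}$ about a point $x$ and $\tilde{Y}$ about a point $y$, in both cases through the angle $2\pi/m$. One lift of the holonomy of $g$ to ${\rm SL}(V)$ multiplies each $e_j(x)$ by $e^{2\pi{\rm i}j/m}$, and one lift multiplies each $e'_j(y)$ by $e^{2\pi{\rm i}j/m}$. These lifts agree up to a sign. The sign is $+$, since $M_{k_0,k_0}$ is $\tau_0$ or $s_{1/2}$ and so is non-zero by Proposition \ref{nonzero}. Therefore
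\begin{equation*}
M_{j,k_0}(x,y) = 0 \quad \text{unless $m$ divides $j - k_0$}.
\end{equation*}
We have $|j-k_0| \le n/2$ for all $j \in I$. So the hypothesis of Lemma \ref{criterion} holds at $(x,y)$ if $m > n/2$, and also if $m$ and $n$ are both even.

In these cases there is a $\pi$-equivariant biholomorphism $\phi : \tilde{X} \to \tilde{Y}$ with $\phi^*r = q$. It is unique, because $\pi$ has trivial centralizer in the automorphisms of the disc. For $h \in \Gamma$ the map $h^{-1}\phi h$ has the same properties, so $\phi$ is $\Gamma$-equivariant. This gives:

\begin{thm}\label{thm2}
Let $n \ge 3$ and let $\mathcal{O}$ be a closed oriented hyperbolic $2$-orbifold with a cone point of order $m$. Suppose that $m > n/2$, or that $m$ and $n$ are both even. Then a cyclic Higgs bundle $(X,q)$ of rank $n$ on $\mathcal{O}$, including its marked complex structure $X$, is determined by the conjugacy class of its holonomy.
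\end{thm}


\section{Remark on minimal surfaces}\label{rem}
The harmonic metric of $(X,q)$ is an equivariant map from $\tilde{X}$ to the symmetric space ${\rm SL}(n,\mathbb{R})/{\rm SO}(n)$, and for $n \ge 3$ it is a minimal immersion. Suppose that the minimal surfaces of two cyclic Higgs bundles with the same holonomy meet. At the corresponding point of $Z$ both Toda frames are orthonormal for one metric. So $M$ is unitary there and $|\tau_k| \le 1$. Propositions \ref{compare} and \ref{equality} then give $(X,q) = (Y,r)$. Thus for every $n \ge 3$ and every closed surface of genus at least $2$, two cyclic minimal surfaces for the same Hitchin representation are either equal or disjoint.\\

The restriction $n \le 6$ in Theorem \ref{thm1} comes only from the last step of its proof. Lemma \ref{criterion} asks for a solution of $\lfloor (n-1)/2 \rfloor$ complex equations on the four-manifold $Z$, and the Euler class provides one only when there are at most two equations. For $n \ge 7$ it remains open whether two disjoint cyclic minimal surfaces can have the same holonomy.

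\end{document}
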